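\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Local and exact Laws of the Iterated Logarithm]{Local and exact Laws of the Iterated Logarithm for smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Llorente and Nicolau proved an upper Law of the Iterated Logarithm for smooth functions in the upper half-space, under global bounds on the gradient and on the gradient of the laplacian. We prove a local law with no growth assumption, and we characterize the moduli of continuity of the laplacian that can replace the bound on its gradient. We also prove exact laws, with constant one and explicit vertical square functions, under Kolmogorov's condition. For harmonic Bloch functions this gives an exact form of Makarov's law.
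\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth along vertical lines of real functions defined in $\R^{d+1}_+=\{(x,y):x\in\R^d,\ y>0\}$. We use throughout the increasing functions
$$
\Lambda(s)=\sqrt{s\log\log(s+e^e)},\qquad \kappa(s)=\frac{s}{\log\log(s+e^e)},\qquad s\ge0 .
$$
A \textit{Bloch} function, that is, one for which $y|\nabla u|$ is bounded, grows at most like $\log(1/y)$. If it is harmonic, Makarov's \textit{Law of the Iterated Logarithm} (LIL) lowers this to $\Lambda(\log(1/y))$ on almost every vertical line \cite{M,BM}. Llorente and Nicolau \cite{LN} found that, without harmonicity, the quantity obeying the law is
$$
W(x,y)=u(x,y)-\int_y^1t\,\Delta u(x,t)\,dt .
$$
Given $\psi,\varepsilon:(0,1]\to(0,\infty)$, let $\mathcal B_{\psi,\varepsilon}$ be their class of functions $u\in C^3(\R^{d+1}_+)$ with $y|\nabla u|\le\psi(y)$ and $y^3|\nabla\Delta u|\le\varepsilon(y)$ for $0<y\le1$.

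\begin{thmx}[\cite{LN}]\label{A}
Assume that $\varepsilon\le\psi$ and that
\begin{equation}\label{psi}
\psi\text{ is non-increasing},\qquad \frac1y\int_0^y\psi(t)\,dt\le A\psi(y),\quad 0<y\le1 .
\end{equation}
Put $\Psi(y)=\int_y^1\psi^2(t)\,dt/t$. If $u\in\mathcal B_{\psi,\varepsilon}$, then for almost every $x$
$$
\limsup_{y\to0}\frac{|W(x,y)|}{\Lambda(\Psi(y))}\le C(d,\psi,\varepsilon).
$$
\end{thmx}

We remove the assumptions on $\psi$, find the smoothness of $\Delta u$ that is really needed, and compute the upper limit.

\medskip

A \textit{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. For a function $F$ on a ball $B(x,r)\subset\R^d$, set
$$
\|F\|_{x,r}=\sup_{B(x,r)}|F|+\sup_{z\ne z'\in B(x,r)}\frac{|F(z)-F(z')|}{\omega(|z-z'|/r)} .
$$
For $u\in C^2(\R^{d+1}_+)$ define
$$
b(x,t)=t\sup_{B(x,t)}|\nabla u(\cdot,t)|+t^2\|\Delta u(\cdot,t)\|_{x,t},\qquad S^2(x,y)=\int_y^1b^2(x,t)\,\frac{dt}t .
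$$

\begin{theorem}\label{local}
Let $\omega$ be a modulus such that
\begin{equation}\label{MW}
\int_0^{1/2}\frac{\omega(s)}{s\sqrt{\log(1/s)}}\,ds<\infty .
\end{equation}
Let $u\in C^2(\R^{d+1}_+)$ be such that $b$ is locally bounded in $\R^d\times(0,1]$. Then for almost every $x$, either $S(x,0)<\infty$ and $W(x,y)$ has a finite limit as $y\to0$, or $S(x,0)=\infty$ and
$$
\limsup_{y\to0}\frac{|W(x,y)|}{\Lambda(S^2(x,y))}\le C(d,\omega).
$$
\end{theorem}

The case $\omega(s)=s$ gives Theorem \ref{A} for arbitrary gauges.

\begin{cor}\label{gauge}
Let $\psi,\varepsilon$ be measurable, with $\widetilde\Psi(y)=\int_y^1(\psi^2+\varepsilon^2)\,dt/t$ finite for $y>0$, and let $u\in\mathcal B_{\psi,\varepsilon}$. If $\widetilde\Psi(0)=\infty$, then
$$
\limsup_{y\to0}\frac{|W(x,y)|}{\Lambda(\widetilde\Psi(y))}\le C(d)
$$
for almost every $x$. Otherwise $W$ has finite vertical limits almost everywhere.
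\end{cor}

Condition \eqref{MW} is also necessary, even for Bloch functions.

\begin{theorem}\label{sharp}
If a modulus $\omega$ does not satisfy \eqref{MW}, there is $u\in C^\infty(\R^{d+1}_+)$ with $b\le1$ such that, for almost every $x$,
$$
\limsup_{y\to0}\frac{W(x,y)}{\Lambda(\log(1/y))}=\infty .
$$
\end{theorem}

So a modulus that behaves like $(\log(1/s))^{-\alpha}$ near $0$ suffices exactly when $\alpha>1/2$. In particular, Dini's condition is not needed, and a bound on $y|\nabla u|+y^2|\Delta u|$ is not enough.

For harmonic $u$, Theorem \ref{local} is a variant of the upper LIL of Ba\~nuelos, Kleme\v s and Moore \cite{BKM1}. Condition \eqref{MW} is the counterpart of the Maxwell--Woodroofe condition for stationary sequences \cite{MW}. See \cite{PUW} for the related exponential inequality, \cite{Cu} for the stationary LIL and its optimality, and \cite{CF} for dilated series.

\medskip

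We turn to exact laws. The variance of $W$ will be
\begin{equation}\label{sigma}
\sigma^2(x,y)=2\int_y^1t\,\nabla u(x,t)\cdot\nabla W(x,t)\,dt ,
\end{equation}
where the gradients are taken in all $d+1$ variables. We say that a $C^1$ function $N\ge0$ \textit{controls} $u\in C^4(\R^{d+1}_+)$ if there is $C_0$ such that, at every point $p=(z,t)$,
\begin{equation}\label{control}
N(p)+t|\nabla N(p)|+\sum_{j=1}^4t^{2j}|\nabla^ju(p)|^2\le C_0\fint_{B(p,t/4)}N .
\end{equation}
This imposes no growth restriction: a smooth local average of the local supremum of the last sum always controls $u$. Put $V(x,y)=\int_y^1N(x,t)\,dt/t$.

\begin{theorem}\label{exact}
Suppose that $N$ controls $u$. At almost every $x$ for which
\begin{equation}\label{kolm}
V(x,y)\to\infty,\qquad \sup_{|z-x|\le y}N(z,y)=o\big(\kappa(V(x,y))\big)\qquad\text{as }y\to0,
\end{equation}
and $\liminf_{y\to0}\sigma^2(x,y)/V(x,y)>0$, we have
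\begin{equation}\label{lil}
\limsup_{y\to0}\frac{\pm W(x,y)}{\sqrt{2\sigma^2(x,y)\log\log\sigma^2(x,y)}}=1
\end{equation}
for both signs.
\end{theorem}

Assumption \eqref{kolm} is Kolmogorov's condition. For harmonic functions it is the only hypothesis that remains.

\begin{cor}\label{harm}
Let $u$ be harmonic, so that $W=u$ and $\sigma^2=2\int_y^1t|\nabla u|^2dt$. Then \eqref{lil} holds at almost every $x$ for which $\sigma(x,0)=\infty$ and
$$
\sup_{|z-x|\le y}y^2|\nabla u(z,y)|^2=o\big(\kappa(\sigma^2(x,y))\big).
$$
If $u$ is also Bloch, then for almost every $x$ either $\sigma(x,0)<\infty$ and $u$ has a finite vertical limit, or $\sigma(x,0)=\infty$ and \eqref{lil} holds.
\end{cor}

The upper and lower laws in \cite{BKM1,BKM2} are stated in terms of the conical area function, with unspecified constants. The exact constants we know of concern lacunary series \cite{We} and Bloch functions with a dynamical structure \cite{PUZ,I}. Passing from cones to lines is not a formality, since the subgaussian $L^p$ estimate for the area function fails for the vertical Poisson $g$-function \cite{LW}.

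Under global bounds we can dispense with the fourth derivatives and with the lower bound on $\sigma^2/V$. Let $P_y$ be the Poisson kernel and define the harmonic function
\begin{equation}\label{h}
h(x,y)=\dv_x(P_y*G)(x),\qquad G(x)=-\int_0^1t\,\nabla_xu(x,t)\,dt .
\end{equation}
Put $\sigma_h^2(x,y)=2\int_y^1t|\nabla h(x,t)|^2dt$ and $\psi_\omega(y)=\psi(y)\big(1+\int_y^1\omega(s)\,ds/s\big)$.

\begin{theorem}\label{global}
Let $\omega$ be a modulus, let $\psi$ satisfy \eqref{psi}, and let $u\in C^2(\R^{d+1}_+)$ satisfy $b(x,y)\le\psi(y)$ for $0<y\le1$. Then \eqref{lil} holds, with $\sigma_h$ in place of $\sigma$, at almost every $x$ for which $\sigma_h(x,0)=\infty$ and $\psi_\omega^2(y)=o(\kappa(\sigma_h^2(x,y)))$. If $\psi_\omega$ is bounded, then for almost every $x$ either this exact law holds, or $\sigma_h(x,0)<\infty$ and $W(x,\cdot)$ is bounded on $(0,1]$.
\end{theorem}

Every function in Theorem \ref{A} satisfies $b\le C\psi$ with $\omega(s)=s$, and for this modulus $\psi_\omega\le2\psi$ (see Section 2). So in the Bloch case of Theorem \ref{A}, the growth of $W$ is determined on almost every vertical line.

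Our last result improves Corollary 1.3 of \cite{LN}, where the denominator is $\Lambda(\log(1/y))$. Conical square functions of this kind were studied in \cite{GN}.

\begin{cor}\label{pos}
Let $v$ be a positive harmonic function in $\R^{d+1}_+$, and let $A^2(v)(x,y)=\int_y^1t|\nabla v|^2v^{-2}\,dt$. At almost every $x$ where $v(x,y)\to0$, we have $A^2(v)(x,y)\to\infty$ and
$$
\limsup_{y\to0}\frac{|\log v(x,y)+A^2(v)(x,y)|}{\Lambda(A^2(v)(x,y))}\le C(d).
$$
In particular $\log v/A^2(v)\to-1$ at these points.
\end{cor}

Two remarks are in order.

1. Kolmogorov's condition cannot be omitted from the exact laws. Let $u=\operatorname{Re}\sum_{k\ge1}q^{k/2}e^{iq^k(x+iy)}$ with $q$ large. Then $|u|\le Cy^{-1/2}$. For $q^{-k}\le y\le2q^{-k}$ the $k$-th term dominates the gradient, so $\sigma\ge cy^{-1/2}$ for small $y$. The upper limit in \eqref{lil} is therefore $0$.

2. We do not prove an exact law with only the smoothness of Theorem \ref{local} and no global bound. Theorem \ref{exact} uses four derivatives, and Theorem \ref{global} uses the gauge $\psi$.

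\medskip

Section 2 writes $W$ as a sum of divergences, and Section 3 proves a LIL for such sums. Theorems \ref{local}, \ref{sharp} and \ref{exact} are proved in Section 4. Theorem \ref{global} and the corollaries are proved in Section 5.

\section{Preliminary results}

We use the function $T=W-y\,\partial_yu$ introduced in \cite{LN}. Differentiating,
\begin{equation}\label{dT}
\partial_yW=\partial_yu+y\Delta u,\qquad \partial_yT=y\,\Delta_xu=\dv_x(y\nabla_xu).
\end{equation}
Fix a smooth non-decreasing function $\Theta_0$ which vanishes on $(0,1/2]$ and equals $1$ on $[1,\infty)$. For $k\ge1$ put $\Theta_k(t)=\Theta_0(2^kt)$ and $\theta_k=\Theta_k-\Theta_{k-1}$, so that $\theta_k$ is supported in $J_k=[2^{-k-1},2^{1-k}]$. Define
$$
G_k(x)=-\int t\theta_k(t)\nabla_xu(x,t)\,dt,\qquad g_k=\dv G_k,\qquad b_k^2(x)=\int_{J_k}b^2(x,t)\frac{dt}t ,
$$
and $c(x)=\int\Theta_0'(t)T(x,t)\,dt$.

\begin{lem}\label{dec}
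Let $u\in C^2(\R^{d+1}_+)$. The following hold with $C=C(d)$.
\begin{enumerate}
\item[a)] $\sup_{B(x,2^{-k-1})}2^k|G_k|+\|g_k\|_{x,2^{-k-1}}\le Cb_k(x)$.
\item[b)] If $2\omega(s)\ge\sqrt s$ for all $s$, then $\|2^kG_k\|_{x,2^{-k-2}}\le Cb_k(x)$.
\item[c)] If $n\ge1$ and $2^{-n-2}<y\le2^{-n-1}$, then
$$
\Big|W(x,y)-c(x)-\sum_{k=1}^ng_k(x)\Big|\le C\int_y^{4y}b(x,t)\frac{dt}t .
$$
\end{enumerate}
\end{lem}

\begin{proof}
For $t\in J_k$ we have $B(x,2^{-k-1})\subset B(x,t)$, and $\int_{J_k}b\,dt/t\le Cb_k$. This gives the bound for $G_k$. Since $\Delta_xu=\Delta u-\partial_t^2u$,
$$
g_k=-\int t\theta_k\,\Delta u\,dt-\int(t\theta_k)'\,\partial_tu\,dt .
$$
The first term has the required norm by the definition of $b$. The second is bounded by $Cb_k(x)$ on the ball. It also equals $\int(t\theta_k)''u\,dt$, so its gradient is bounded there by $C2^kb_k(x)$. As $\omega(s)\ge s/2$ for $s\le2$, part a) follows.

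Next, $G_k=-\nabla U$ with $U=\int t\theta_ku\,dt$, and part a) bounds $2^k\nabla U$ and $\Delta U$ on $B(x,2^{-k-1})$. The interior $C^{1,1/2}$ estimate for Poisson's equation \cite[Theorem 3.9]{GT} gives b).

By \eqref{dT}, $g_k=-\int\theta_k\,\partial_tT\,dt=\int\theta_k'\,T\,dt$. Hence $c+\sum_{k=1}^ng_k=\int\Theta_n'\,T\,dt$. The probability density $\Theta_n'$ is supported in $[y,4y]$ and is at most $C/t$. Since $|T-W|\le b$ and $t|\partial_tW|\le b$, we obtain c).
\end{proof}

Approximation by a harmonic function was used for a different vertical integral in \cite{Mo}. Here it takes the following form.

\begin{lem}\label{approx}
Under the assumptions of Theorem \ref{global} there is $C=C(d,A)$ such that
$$
|W(x,y)-u(x,1)-h(x,y)|+y|\nabla h(x,y)|\le C\psi_\omega(y),\qquad 0<y\le1/4 .
$$
\end{lem}

\begin{proof}
The field $G$ in \eqref{h} is bounded because $\psi$ is integrable. We have $G=\sum_{k\ge0}G_k$ uniformly, where $G_0=-\int_0^1t\Theta_0\nabla_xu\,dt$. By \eqref{dT}, $g_0=\dv G_0=c-T(\cdot,1)$. The bounds $|T-W|\le b$ and $t|\partial_tW|\le b$ give $|g_0|+|c-u(\cdot,1)|\le C\psi(1/2)$.

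Let $2^{-n-2}<y\le2^{-n-1}$. Let $K$ be either $P_y$ or a component of $y\nabla_{x,y}P_y$, so that $\int K$ is $1$ or $0$ respectively, and
$$
|K(z)|+y|\nabla K(z)|\le Cy(y+|z|)^{-d-1}.
$$
By Lemma \ref{dec} a) and \eqref{psi},
$$
\sum_{k>n}|\dv(K*G_k)|\le\frac Cy\sum_{k>n}2^{-k}\psi(2^{-k-1})\le C\psi(y).
$$
For $1\le k\le n$ the same lemma gives
$$
|g_k(x)-g_k(z)|\le C\psi(y)\min\{1,\omega(2^k|x-z|)\}.
$$
Splitting the convolution into dyadic annuli, we get
$$
\sum_{k=1}^n\Big|K*g_k-g_k\int K\Big|\le C\psi(y)\sum_{j\ge0}2^{-j}\sum_{k=1}^n\min\{1,\omega(2^{k-n+j})\}\le C\psi_\omega(y).
$$
Thus $|h-\sum_{k=1}^ng_k|+y|\nabla h|\le C\psi_\omega(y)$. Now apply Lemma \ref{dec} c).
\end{proof}

Finally, let $u$ be as in Theorem \ref{A} and let $\omega(s)=s$. On the ball $B((x,3y/4),y/4)$, the mean of $\Delta u$ is at most $C\psi(y/2)y^{-2}$ in absolute value, by the divergence theorem. Its oscillation there obeys the same bound. Since \eqref{psi} implies $\psi(y/2)\le2A\psi(y)$, we get $y^2|\Delta u(x,y)|\le C\psi(y)$. Therefore $b\le C\psi$, as stated in the introduction.

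\section{Dyadic martingales}

Let $\cD_k$ be the family of dyadic cubes of side $2^{-k}$, and $\cD=\bigcup_{k\ge0}\cD_k$. We also use the $3^d$ grids $r+3\cD$, $r\in\{0,1,2\}^d$. Since $2^k$ is invertible modulo $3$, the concentric triple $3Q$ of any $Q\in\cD_k$ is a cube of generation $k$ in exactly one of these grids. The use of several grids to sum overlapping pieces goes back to \cite{CWW}. In a given grid, $\E_k$ denotes averaging over the cubes of generation $k$.

We say that functions $g_k$ \textit{obey the LIL with majorants $a_k$ and constant $C$} if, for almost every $x$, the series $\sum g_k(x)$ converges when $\sum a_k^2(x)<\infty$, and otherwise
$$
\limsup_{n\to\infty}\frac{|\sum_{k\le n}g_k(x)|}{\Lambda\big(\sum_{k\le n}a_k^2(x)\big)}\le C .
$$
This property persists if the majorants are increased. At each non-exceptional $x$ it implies, for every non-decreasing sequence $\tau_n\to\infty$,
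\begin{gather}
\limsup_n\frac{|\sum_{k\le n}g_k|}{\Lambda(\tau_n)}\le C\limsup_n\Big(\frac1{\tau_n}\sum_{k\le n}a_k^2\Big)^{1/2},\label{small}\\
\sum_{k\le n}a_k^2=o(\tau_n\kappa(\tau_n))\quad\Longrightarrow\quad\sum_{k\le n}g_k=o(\tau_n).\label{lln}
\end{gather}
The exceptional set does not depend on $\tau_n$, so $\tau_n$ may be chosen after $x$.

\begin{lem}\label{mart}
Let $\omega$ satisfy \eqref{MW}. In a fixed grid, let $a_k\ge0$ be constant on the cubes of generation $k$, and assume that
$$
\E_kg_k=0,\qquad |g_k-\E_{k+j}g_k|\le a_k\,\omega(2^{-j}),\quad j\ge0 .
$$
Then the $g_k$ obey the LIL with majorants $a_k$ and a constant depending only on $\omega$.
\end{lem}

\begin{proof}
We work on a cube of generation $0$ with normalized measure $\mathbb P$. Put $f_n=\sum_{k\le n}g_k$ and $A_n^2=\sum_{k\le n}a_k^2$. Write $g_k=\sum_{i\ge0}g_k^i$, where
$$
g_k^0=\E_{k+1}g_k,\qquad g_k^i=(\E_{k+2^i}-\E_{k+2^{i-1}})g_k,\quad i\ge1 .
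$$
Then $|g_k^i|\le c_ia_k$, with $c_0=1$ and $c_i=2\omega(2^{-2^{i-1}})$ for $i\geq1$. By Cauchy condensation, \eqref{MW} is equivalent to $K=\sum_i2^{i/2}c_i<\infty$.

Fix $i$, a residue $\rho$ modulo $2^i$, and $\lambda\in\R$. The function $g_k^i$ is constant on cubes of generation $k+2^i$, and $\E_kg_k^i=0$. By convexity, $\E_ke^{\lambda g_k^i}\le e^{\lambda^2c_i^2a_k^2/2}$. Hence
$$
Z_n^{i,\rho}(\lambda)=\exp\sum_{k\le n,\ k\equiv\rho}\Big(\lambda g_k^i-\frac{\lambda^2c_i^2a_k^2}2\Big)
$$
is a positive supermartingale along $n\equiv\rho$, starting at $1$. The maximal inequality gives $\mathbb P(\sup_nZ_n^{i,\rho}>\alpha)\le1/\alpha$, so $\E\sup_n(Z_n^{i,\rho})^{1/2}\le2$.

The weights $\pi_i=2^{-i/2}c_i/K$ satisfy $\sum_{i,\rho}\pi_i=1$, and for $s\in\R$
$$
\exp(sf_n-s^2K^2A_n^2)=\prod_{i,\rho}Z_n^{i,\rho}(2s/\pi_i)^{\pi_i/2}\le\sum_{i,\rho}\pi_i\,Z_n^{i,\rho}(2s/\pi_i)^{1/2}.
$$
Therefore $\E\sup_n\exp(sf_n-s^2K^2A_n^2)\le2$. Choosing $s=\pm\alpha/(2K^2\beta)$, we obtain
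\begin{equation}\label{tail}
\mathbb P\big(|f_n|\ge\alpha\text{ and }A_n^2\le\beta\text{ for some }n\big)\le4e^{-\alpha^2/(4K^2\beta)} .
\end{equation}
With $\beta=2^j$ and $\alpha=3K\sqrt{2^j\log j}$, the Borel--Cantelli lemma gives $\limsup|f_n|/\Lambda(A_n^2)\le5K$ almost everywhere on $\{A_\infty=\infty\}$.

Now apply \eqref{tail} to $f_n-f_l$, $n>l$, and let $l\to\infty$. The set where $A_\infty<\infty$ and $\limsup f_n-\liminf f_n>2\alpha$ has measure at most $4e^{-\alpha^2/(4K^2\beta)}$ for every $\beta>0$. So it is a null set.
\end{proof}

\begin{lem}\label{field}
Let $\omega$ satisfy \eqref{MW}. Let $F_k$ be $C^1$ vector fields in $\R^d$ for which
$$
\gamma_k(x)=\|2^kF_k\|_{x,2^{-k}}+\|\dv F_k\|_{x,2^{-k}}
$$
is finite everywhere. Then the functions $\dv F_k$ obey the LIL with majorants $\gamma_k$ and a constant depending only on $d$ and $\omega$.
\end{lem}

\begin{proof}
Fix $l=l(d)$ with $2^l>3\sqrt d$. Let $\{\varphi_Q\}_{Q\in\cD_{k+l}}$ be a smooth partition of unity, with $\varphi_Q$ supported in $2Q$ and $|\nabla^j\varphi_Q|\le C2^{jk}$ for $j\le2$. Then $\dv F_k=\sum_Q\lambda_Q$, where
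$$
\lambda_Q=\dv(\varphi_QF_k)=\varphi_Q\dv F_k+\nabla\varphi_Q\cdot F_k .
$$
The function $\lambda_Q$ is supported in $3Q$ and has integral zero. For $x,z,z'\in3Q$ we have $3Q\subset B(x,2^{-k})$, and so
$$
|\lambda_Q(z)-\lambda_Q(z')|\le C\gamma_k(x)\,\omega(2^k|z-z'|).
$$
Group the $\lambda_Q$ according to the grid that contains $3Q$. In each grid, Lemma \ref{mart} applies at generation $k+l$, with majorant $C\inf_{3Q}\gamma_k$ on $3Q$. Adding over the $3^d$ grids completes the proof.
\end{proof}

We also need the local form of Stout's theorem.

\begin{lem}\label{stout}
Let $D_j$ be dyadic martingale differences, and put $s_n^2=\sum_{j\le n}\E_{j-1}D_j^2$. Let $d_n(x)$ be the maximum of $|D_n|$ on the cube of generation $n-1$ containing $x$. Then
$$
\limsup_{n\to\infty}\frac{\sum_{j\le n}D_j}{\Lambda(s_n^2)}=\sqrt2
$$
almost everywhere on the set where $s_n\to\infty$ and $d_n^2=o(\kappa(s_n^2))$.
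\end{lem}

\begin{proof}
When both conditions hold almost everywhere, this is the theorem of \cite{St}. In general, by Egorov's theorem, it suffices to consider a set on which $s_n\ge\rho_n$ and $d_n^2\le\kappa(s_n^2)/\rho_n$ for all $n\ge n_0$, where $\rho_n\to\infty$ are constants. Both inequalities are decided at generation $n-1$. From the first $n\ge n_0$ at which one of them fails, replace the $D_n$ by martingale differences with values $\pm1$. The new martingale satisfies both conditions everywhere, and agrees with the old one on the given set.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{local}}

Replacing $\omega(s)$ by $(\omega(s)+\sqrt s)/2$ preserves \eqref{MW} and at most doubles $b$. So we may use all parts of Lemma \ref{dec}. By a), b) and Lemma \ref{field}, with the index shifted by two, the $g_k$ obey the LIL with majorants $Cb_k$. For $2^{-n-2}<y\le2^{-n-1}$ we have $\sum_{k\le n}b_k^2(x)\le2S^2(x,y)$.

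The error in Lemma \ref{dec} c) is at most $C(S^2(x,y)-S^2(x,4y))^{1/2}$. It tends to $0$ if $S(x,0)<\infty$, and it is $o(\Lambda(S^2(x,y)))$ otherwise. The theorem follows. \qed

\subsection{Threshold for the modulus: proof of Theorem \ref{sharp}}

Put $w_j=\omega(2^{-j})$, and let $m$ run through $1,2,4,8,\dots$. The failure of \eqref{MW} means that $\sum_m\sqrt m\,w_m=\infty$. Set $\delta_m=w_{4m}-w_{8m}$. Since $w_{4m}=\sum_{m'\ge m}\delta_{m'}$, we also have $\sum_m\sqrt m\,\delta_m=\infty$.

Consider the Salem--Zygmund products
$$
\Pi_m(x)=\operatorname{Im}\prod_{j=0}^{m-1}\Big(1+\frac i{\sqrt m}\cos(2\pi4^jx)\Big),\qquad x\in\R .
$$
They satisfy $|\Pi_m|\le\sqrt e$ and $|\Pi_m'|\le C4^m$. An integer has at most one representation $\sum\epsilon_j4^j$ with $\epsilon_j\in\{-1,0,1\}$. Hence $\Pi_m$ is a cosine polynomial of mean zero, in which $\cos(2\pi4^jx)$ has coefficient $m^{-1/2}$ for $j<m$ and coefficient $0$ for $j\ge m$.

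Let $F=\sum_{m\le M}\delta_m\Pi_m$, and let $2^{-j-1}<|x-z|\le2^{-j}$ with $j\ge0$. By concavity $2^lw_l$ is non-decreasing in $l$, so
$$
|F(x)-F(z)|\le C\sum_{4m\ge j}\delta_m+C\sum_{4m<j}w_{4m}4^m2^{-j}\le Cw_j+Cw_j\sum_m4^{-m}.
$$
Thus, with $C$ independent of $M$,
\begin{equation}\label{Fmod}
|F|\le C,\qquad |F(x)-F(z)|\le C\omega(|x-z|).
\end{equation}

Write $F=\sum_\nu c_\nu\cos(2\pi\nu x)$. For $\nu$ not divisible by $4$, put $c_\nu^*=\sum_jc_{\nu4^j}$. Then $c_1^*=\sum_{m\le M}\sqrt m\,\delta_m$, and
$$
\sum_{k\le n}F(4^kx)=\sum_{k\le n}\sum_{4\nmid\nu}c_\nu^*\cos(2\pi\nu4^kx)+O(1).
$$
Only finitely many $\nu$ occur, so the frequencies $\nu4^k$ form a Hadamard lacunary sequence. Weiss's theorem \cite{We} says that the partial sums $\Sigma_n$ of a lacunary cosine series with bounded coefficients $\alpha_k$ and $\sum\alpha_k^2=\infty$ satisfy $\limsup\Sigma_n/\Lambda(\sum_{k\le n}\alpha_k^2)=1$ almost everywhere. Therefore
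$$
\limsup_n\frac1{\Lambda(n)}\sum_{k\le n}F(4^kx)=\Big(\sum_\nu(c_\nu^*)^2\Big)^{1/2}\ge c_1^*\quad\text{a.e.}
$$

For each integer $l\ge1$, let $F^{(l)}$ be such a polynomial with $c_1^*>l$. We choose $0=n_0<n_1<\cdots$ inductively and put $\Phi_k=F^{(l)}$ for $n_{l-1}<k\le n_l$. We take $n_l$ so large that, for $x\in[0,1]$ outside a set of measure $2^{-l}$, some $n\in(n_{l-1},n_l]$ satisfies $\sum_{k\le n}\Phi_k(4^kx)\ge l\Lambda(n)$. By Borel--Cantelli and periodicity,
\begin{equation}\label{blow}
\limsup_n\frac1{\Lambda(n)}\sum_{k\le n}\Phi_k(4^kx)=\infty\quad\text{a.e.}
\end{equation}

Let $H_k$ be the periodic solution of $-H_k''=\Phi_k$ with mean zero. Take $\chi\in C_c^\infty((1,4))$ with $\int t\chi(t)\,dt=1$, and define
$$
u(x,t)=\sum_{k\ge1}\chi(4^kt)H_k(4^kx_1).
$$
The summands have disjoint supports, and $H_k,H_k'$ are uniformly bounded. With \eqref{Fmod} this gives $b\le C$. By \eqref{dT},
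$$
W(x,4^{-n})=T(x,4^{-n})=\sum_{k\le n}\Phi_k(4^kx_1).
$$
By \eqref{blow}, the function $u/C$ has the required properties. \qed

\subsection{Comparison of square functions}

From now on $\omega(s)=s$ and $N$ controls $u$. Put $I_k=[2^{-k},2^{1-k}]$ and
$$
e_k(x)=\int_{I_k}N(x,t)\frac{dt}t,\qquad V_n(x)=\sum_{k=1}^ne_k(x)=V(x,2^{-n}).
$$
For $R\ge2$ let
$$
N_{k,R}(x)=\sup\{N(z,t):|z-x|\le R2^{-k},\ R^{-1}\le2^kt\le R\},
$$
and fix $R_0=4+\sqrt d$. Finitely many initial terms will never affect our estimates, and we omit them when convenient.

\begin{lem}\label{compare}
For almost every $x$ the following holds. Let $\tau_n\to\infty$ be non-decreasing, with $N_{n,R}(x)=o(\kappa(\tau_n))$ for every $R$. Then for all integers $m\ge0$ and all $R\ge2$,
\begin{align}
\sum_{k\le n}\fint_{B(x,2^{m-k})}e_k&\le C(d)\,V_n(x)+o(\tau_n),\label{cmp1}\\
\sum_{k\le n}N_{k,R}(x)&\le C(d,C_0,R)\,V_n(x)+o(\tau_n).\label{cmp2}
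\end{align}
\end{lem}

\begin{proof}
The hypothesis implies $\max_{k\le n}N_{k,R}=o(\kappa(\tau_n))$. We first prove both estimates with $V_n$ replaced by $V_n^*=\sum_{k\le n}\E_ke_k$, the averages being taken in $\cD$.

Let $\eta_Q$ be the rescalings to the cubes $Q$ of a fixed smooth bump, so that $0\le\eta_Q\le\mathbf 1_Q$ and $\fint_Q\eta_Q=c_d>0$. Put
$$
Y_k=\sum_{Q\in\cD_k}\eta_Q\fint_Qe_k\le\E_ke_k .
$$
Let $\E'$ denote averaging in one of the grids $r+3\cD$. A cube of generation $k-m$ in this grid is a union of $3^d2^{md}$ cubes of $\cD_k$. Hence $\E'_{k-m}Y_k=c_d\,\E'_{k-m}e_k$, and on that cube $Y_k$ has Lipschitz constant at most $C_m2^k\,\E'_{k-m}e_k$. So Lemma \ref{mart} applies to $Y_k-\E'_{k-m}Y_k$ with majorants $C_m\E'_{k-m}e_k$.

Put $X_n=\sum_{k\le n}\E'_{k-m}e_k(x)$. The squares of the majorants add up to $o(\kappa(\tau_n)X_n)$. By \eqref{lln}, applied with the sequence $\tau_n+X_n$,
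$$
c_dX_n\le V_n^*+o(\tau_n+X_n),\qquad\text{so}\qquad X_n\le\frac2{c_d}V_n^*+o(\tau_n).
$$
The ball $B(x,2^{m-k})$ is contained in $3Q$, where $x\in Q\in\cD_{k-m}$. Adding over the grids gives \eqref{cmp1} with $V_n^*$. By \eqref{control}, for a suitable $m=m(R)$,
$$
N_{k,R}(x)\le C\sum_{|l-k|\le m}\fint_{B(x,2^{m-l})}e_l .
$$
This gives \eqref{cmp2} with $V_n^*$, since the terms with $n<l\le n+m$ are $o(\tau_n)$.

Finally, \eqref{control} gives $|\nabla e_k|\le C2^kN_{k,R_0}(x)$ on the cube of $\cD_k$ containing $x$. So Lemma \ref{mart} applies to $e_k-\E_ke_k$, with majorants at most $CN_{k,R_0}$. By what we have proved, their squares add up to $o(\kappa(\tau_n)(\tau_n+V_n^*))$. Then \eqref{lln} gives $V_n-V_n^*=o(\tau_n+V_n^*)$, and so $V_n^*\le2V_n+o(\tau_n)$.
\end{proof}

\begin{lem}\label{aperture}
At almost every $x$ satisfying \eqref{kolm}, we have $N_{n,R}(x)=o(\kappa(V_n(x)))$ for every $R$.
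\end{lem}

\begin{proof}
Let $\mu(x,y)=\sup\{N(z,t):|z-x|\le t,\ y\le t\le2\}$. Condition \eqref{kolm} implies $\mu=o(\kappa(V))$. By Egorov's theorem, it suffices to consider the density points of a set $E$ on which $V\to\infty$ and $\mu/\kappa(V)\to0$ uniformly.

Let $x'\in E$. Since $V(x',y/2)-V(x',y)\le\mu(x',y/2)$, we have $V(x',y/2)\sim V(x',y)$. If $|z-x'|\le y/4$, then \eqref{control} gives $|\nabla_zV(z,y)|\le C\mu(x',y/2)/y$. Hence $V(z,y)\sim V(x',y)$, uniformly in $x'\in E$ and in such $z$.

Let $x\in E$ be a density point, and fix $R$. For small $y$, every point of $B(x,Ry)$ is within $y/16$ of $E$. So any $z\in B(x,Ry)$ is within $y/16$ of a point $x'\in E$ that can be joined to $x$ by $O(R)$ points of $E$, with steps at most $y/4$. Thus $V(x',y)\sim V(x,y)$, and
$$
N(z,y)\le\mu(x',y)=o(\kappa(V(x,y)))
$$
uniformly in $z$. Since $V(x,y/2)\sim V(x,y)$, the lemma follows.
\end{proof}

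\begin{lem}\label{bounded}
Suppose that $N$ is bounded. For almost every $x$, either $V(x,0)<\infty$ and $W$ has a finite vertical limit, or $V(x,0)=\infty$ and $\limsup|W|/\Lambda(V)\le C(d,C_0)$.
\end{lem}

\begin{proof}
By \eqref{control}, $b^2(x,t)\le CN_{k,4}(x)$ for $t\in I_k$. If $\tau_n=\sum_{k\le n}N_{k,4}(x)$ is unbounded, then \eqref{cmp2} gives $\tau_n\le CV_n(x)$ for large $n$. In either case $S^2(x,y)\le CV(x,y)+O(1)$, and Theorem \ref{local} applies.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

Fix an integer $m\ge d$. Below, $C$ depends only on $d$ and $C_0$, while $R$ denotes large numbers depending on $d$ and $m$. The symbols $O$ and $o$ may depend on $x$ and $m$. We consider a point $x$ satisfying the hypotheses. We take it outside the null sets of Lemmas \ref{compare} and \ref{aperture}, and of the countably many applications of Section 3 made below. Then \eqref{cmp1} and \eqref{cmp2} hold with $\tau_n=V_n$, and
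\begin{equation}\label{facts}
\max_{k\le n}N_{k,R}=o(\kappa(V_n)),\qquad\sum_{k\le n}N_{k,R}=O(V_n),\qquad V_{n+1}\sim V_n .
\end{equation}
Call a sequence \textit{negligible} if its partial sums at $x$ are $o(V_n)$. By \eqref{facts} and \eqref{lln}, any sequence that obeys the LIL with majorants $O(N_{k,R})$ is negligible.

In this proof we use sharp cutoffs. Put $T_k=T(\cdot,2^{-k})$, and redefine
$$
G_k=-\int_{I_k}t\,\nabla_xu(\cdot,t)\,dt,\qquad g_k=\dv G_k=T_k-T_{k-1}.
$$
By \eqref{control},
\begin{equation}\label{gk}
2^k|G_k|+|g_k|+2^{-k}|\nabla g_k|\le CN_{k,R_0}^{1/2}(x)\quad\text{on }B(x,2^{-k}).
\end{equation}

\medskip
\textit{Step 1. Removing distant scales.} Let $k>m$ and $\ell=2^{m-k}$. Let $\eta$ be a smooth radial function, supported in $B(0,1/4)$, with integral $1$ over hyperplanes through the origin. For each face $F$ of the cubes of $\cD_{k-m}$, let $z_F$ be its center and $\nu_F$ a unit normal. (If $d=1$, faces are points and integration over them is evaluation.) Define
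$$
\widetilde G_k(z)=\sum_F\Big(\fint_FG_k\cdot\nu_F\Big)\,\eta\Big(\frac{z-z_F}\ell\Big)\nu_F,\qquad p_k=\dv\widetilde G_k .
$$
The fields $G_k$ and $\widetilde G_k$ have the same flux through every face. Hence $\E_{k-m}(g_k-p_k)=0$.

Let $\widetilde\gamma_k(x)=\|\ell^{-1}\widetilde G_k\|_{x,\ell}+\|p_k\|_{x,\ell}$. This is at most $C\ell^{-1}\max_F\fint_F|G_k|$, where the maximum is over faces with $|z_F-x|\le2\ell$. By \eqref{control},
$$
|2^kG_k(z)|^2\le C\sum_{|l-k|\le1}\fint_{B(z,2^{-k})}e_l .
$$
Averaging over such a face gives
$$
\fint_F|2^kG_k|^2\le C2^m\sum_{|l-k|\le1}\fint_{B(x,C\ell)}e_l .
$$
Since $\ell^{-1}=2^{-m}2^k$, and the constant in \eqref{cmp1} does not depend on $m$, we get
\begin{equation}\label{gt}
\limsup_n\frac1{V_n}\sum_{k\le n}\widetilde\gamma_k^2\le C2^{-m}.
\end{equation}
By Lemma \ref{field}, the $p_k$ obey the LIL with majorants $\widetilde\gamma_k$ and constant $C$.

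Now put $\xi_k=\E_{k+m}(g_k-p_k)$ and $q_k=g_k-p_k-\xi_k$. For $k\le m$ put $\xi_k=0$. By \eqref{gk}, Lemma \ref{mart} applies to $q_k$ at generation $k+m$, with majorants at most $C2^{-m}(N_{k,R_0}^{1/2}+\widetilde\gamma_k)$. Since $g_k-\xi_k=p_k+q_k$, it follows from \eqref{small}, \eqref{cmp2} and \eqref{gt} that
\begin{equation}\label{err}
\limsup_n\frac{\sum_{k\le n}(g_k-\xi_k)^2}{V_n}\le C2^{-m},\qquad
\limsup_n\frac{|\sum_{k\le n}(g_k-\xi_k)|}{\Lambda(V_n)}\le C2^{-m/2}.
\end{equation}

\medskip
\textit{Step 2. The martingale.} Write $\xi_{k,j}=(\E_j-\E_{j-1})\xi_k$. This vanishes unless $k-m<j\le k+m$, and $\xi_k=\sum_j\xi_{k,j}$. Moreover, $\xi_{k,j}=O(N_{k,R}^{1/2}(x))$ on the cube of $\cD_{k-m}$ containing $x$. The functions $D_j=\sum_k\xi_{k,j}$ are martingale differences. With the notation of Lemma \ref{stout},
\begin{equation}\label{D}
d_n+\Big|\sum_{j\le n}D_j-\sum_{k\le n}\xi_k\Big|=O(N_{n,R}^{1/2}).
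\end{equation}

For a sequence $\alpha=(\alpha_k)$ put
$$
\Gamma_n(\alpha)=\sum_{k,l\le n,\ |k-l|\le2m}\alpha_k\alpha_l .
$$
Expand $\Gamma_n(\xi)$ into the products $\xi_{k,j}\xi_{l,j'}$. Those with $j=j'$ add up to $\sum_{j\le n}D_j^2+O(N_{n,R})$. If $j\ne j'$, the product is a martingale difference of generation $\max(j,j')$ and of size $O(N_{k,R})$. For each of the finitely many values of $(j-k,j'-k,l-k)$, these products therefore form a negligible sequence, by Lemma \ref{mart}. The sequence $D_j^2-\E_{j-1}D_j^2$ is negligible for the same reason. Hence $s_n^2=\Gamma_n(\xi)+o(V_n)$.

By Cauchy--Schwarz, \eqref{gk}, \eqref{cmp2} and \eqref{err},
\begin{equation}\label{var1}
\limsup_n\frac{|s_n^2-\Gamma_n(g)|}{V_n}\le Cm2^{-m/2}.
\end{equation}

\medskip
\textit{Step 3. The variance.} This step plays the role of the Green's identity computations in \cite{N,I}. Let $L=2m+1$ and $k>L$. By \eqref{dT},
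\begin{align*}
\Gamma_k(g)-\Gamma_{k-1}(g)&=(T_k-T_{k-L})^2-(T_{k-1}-T_{k-L})^2\\
&=-2\int_{I_k}(T-T_{k-L})\,t\,\Delta_xu\,dt .
\end{align*}
Introduce the field
$$
H_k=-2\int_{I_k}(W-T_{k-L})\,t\,\nabla_xu\,dt .
$$
We have $T=W-t\partial_tu$ and, by \eqref{dT},
$$
2t^2\,\partial_tu\,\Delta_xu=2t\,\partial_tu\,\partial_tW-\partial_t\big((t\partial_tu)^2\big).
$$
These identities give
\begin{multline}\label{key}
\Gamma_k(g)-\Gamma_{k-1}(g)=2\int_{I_k}t\,\nabla u\cdot\nabla W\,dt\\
+\dv H_k-\int_{I_k}\partial_t\big((t\partial_tu)^2\big)\,dt+2\nabla T_{k-L}\cdot G_k .
\end{multline}
We estimate the sums of the last three terms.

For $t\in I_k$ and $t'=2^{L-k}$,
$$
W(z,t)-T_{k-L}(z)=u(z,t)-u(z,t')+t'\partial_tu(z,t')-\int_t^{t'}s\,\Delta u(z,s)\,ds .
$$
By \eqref{control}, the $z$-derivatives of order $j=0,1,2$ of this function are $O(2^{jk}N_{k,R}^{1/2}(x))$ on $B(x,2^{-k})$. So Lemma \ref{field} applies to $H_k$ with majorants $O(N_{k,R})$, and $\dv H_k$ is negligible.

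The next term telescopes, with sum $O(1+N_{n,R})$.

Finally, \eqref{gk} gives $|\nabla T_{k-L}|\le|\nabla T_0|+C\sum_{l\le k-L}2^lN_{l,R_0}^{1/2}$ at $x$. Hence
$$
\sum_{k\le n}|\nabla T_{k-L}\cdot G_k|\le C2^{-L}\sum_{k\le n}N_{k,R_0}+o(V_n).
$$
Summing \eqref{key} over $k$ and using \eqref{var1} and \eqref{cmp2}, we arrive at
\begin{equation}\label{var2}
\limsup_n\frac{|s_n^2-\sigma^2(x,2^{-n})|}{V_n}\le Cm2^{-m/2}.
\end{equation}

\medskip
\textit{Step 4. Conclusion.} Let $y\in I_n$. By \eqref{control} and the definition of $W$, we have $t|\nabla W(x,t)|=O(\max_{k\le n}N_{k,R}^{1/2})$ for $t\in I_n$. So \eqref{facts} gives
$$
W(x,y)=T_n(x)+o(\Lambda(V_n)),\qquad\sigma^2(x,y)=\sigma^2(x,2^{-n})+o(V_n).
$$
By hypothesis, $\sigma^2(x,2^{-n})\ge\delta V_n$ for some $\delta=\delta(x)>0$ and all large $n$. If $m$ is large, \eqref{var2} gives $s_n^2\ge\delta V_n/2$ for large $n$. By \eqref{D} and \eqref{facts}, Lemma \ref{stout} then applies at $x$. Combining it with \eqref{err}, \eqref{D} and \eqref{var2}, we obtain
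$$
\Big|\limsup_{y\to0}\frac{W(x,y)}{\Lambda(\sigma^2(x,y))}-\sqrt2\Big|\le C(d,C_0,\delta)\,m2^{-m/2}.
$$
Letting $m\to\infty$ proves \eqref{lil} with the plus sign. Replacing $u$ by $-u$ leaves $\sigma^2$ unchanged and gives the other sign. \qed

\section{Proofs of Theorem \ref{global} and of the corollaries}

\begin{proof}[Proof of Corollary \ref{gauge}]
Take $\omega(s)=s$, and let $M(x)=\sup_{B(x,1)}|\Delta u(\cdot,1)|$. Integrating $\nabla\Delta u$ vertically, we get
$$
b(x,t)\le\psi(t)+\varepsilon(t)+t^2M(x)+\int_t^1\Big(\frac ts\Big)^2\varepsilon(s)\frac{ds}s .
$$
By Cauchy--Schwarz, the square of the last term is at most $\frac12\int_t^1(t/s)^2\varepsilon^2(s)\,ds/s$. Fubini's theorem then gives $S^2(x,y)\le C\widetilde\Psi(y)+CM^2(x)$, with $C$ absolute. Apply Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{harm}]
By the interior estimates for harmonic functions, $N=t^2|\nabla u|^2$ controls $u$, with $C_0=C_0(d)$. Here $\sigma^2=2V$, so the first assertion is Theorem \ref{exact}. If $u$ is Bloch, then $N$ is bounded, and \eqref{kolm} holds wherever $V(x,0)=\infty$. Lemma \ref{bounded} covers the remaining points.
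\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Lemma \ref{approx}, $y|\nabla h|\le C\psi_\omega(y)$ and $W=u(\cdot,1)+h+O(\psi_\omega)$ for $y\le1/4$. At the points under consideration, $h$ satisfies the hypothesis of Corollary \ref{harm}, and $\psi_\omega=o(\Lambda(\sigma_h^2))$. This proves the first assertion.

Suppose that $\psi_\omega$ is bounded. Since $G$ is bounded, we also have $|\nabla h|\le Cy^{-2}$, so $h$ is a Bloch function. Moreover $W(x,\cdot)-h(x,\cdot)$ is bounded on $(0,1]$. The second part of Corollary \ref{harm} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pos}]
Let $u=\log v$ and $N=t^2|\nabla v|^2/v^2$. Then $V=A^2(v)$. Since $\Delta u=-|\nabla v|^2/v^2$, we have $W=\log v+A^2(v)$. By Harnack's inequality and the interior estimates, at $p=(z,t)$ and for $1\le j\le4$,
$$
\Big(\frac{t^j|\nabla^jv(p)|}{v(p)}\Big)^2\le C(d)\min\Big\{1,\fint_{B(p,t/4)}N\Big\}.
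$$
By the chain rule, $N$ is bounded and controls $u$, with $C_0=C_0(d)$. Apply Lemma \ref{bounded}. In its first alternative $\log v$ has a finite limit. So the second alternative holds at almost every point where $v\to0$.
\end{proof}

\end{document}
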